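# Mobility and diffusivity of the Frenkel-Kontorova model near commensurate coverages: exact activation energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature mobility and chemical diffusivity of an infinite Frenkel-Kontorova chain with a convex (for example exponential) nearest-neighbor interaction are derived from the Langevin equations, for any friction and any coupling strength. Near every rational coverage with a unique ground state, both coefficients are proved to have the activation energies of an ideal gas of kinks and antikinks obeying the law of mass action. The mobility always has a minimum near such a coverage. When the two Peierls-Nabarro barriers differ, this minimum is displaced toward the slower species and is exponentially deeper than the value at the commensurate point.

## I. INTRODUCTION

Mass transport in adsorbed layers depends sharply on the coverage $\theta$, especially near commensurate structures. Braun and Kivshar [1] explained this within the Frenkel-Kontorova (FK) model by replacing the atoms with a dilute gas of kinks. Their theory predicts that, as the temperature $T$ vanishes, the mobility $B$ develops a minimum at each rational coverage. It also predicts steps in the chemical diffusivity [1,2]

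$$D_c=TB/\chi, \tag{1}$$

where $\chi$ is the dimensionless susceptibility and $k_B=1$. Braun, Dauxois, Paliy and Peyrard [3] tested this picture by molecular dynamics. They found good agreement for diffusion profiles and qualitative agreement for $B$, whose minima could be resolved at a few simple coverages.

The kink gas is an assumption in these works, as in the earlier kinetic theory of the sine-Gordon chain [4], and rigorous results are scarce. Swinburne [5] bounded the mobility of a finite overdamped harmonic chain, but the activation energy of his lower bound grows with the chain length. Hairer and Pavliotis [6] treated one particle at arbitrary friction. Recent simulations [7] show activated kink motion in short chains. The difficulty with an infinite chain is that it contains defects of every energy at any $T>0$, and a carrier must get through all of them.

The present paper derives the activation energies without assuming a kink gas. Consider the structure $\theta_0=s/q$, with $s$ and $q$ coprime. Let $\varepsilon_{pair}$ be the creation energy of a kink-antikink pair, and let $\Delta_+$ and $\Delta_-$ be the Peierls-Nabarro (PN) barriers of the kink and the antikink. Define $n_\pm>0$ by

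$$n_+-n_-=q(\theta-\theta_0),\qquad n_+n_-=e^{-\varepsilon_{pair}/T}, \tag{2}$$

and write $X\doteq Y$ when $T\ln(X/Y)\to0$.

**Theorem.** *For the model of Sec. II, take the thermodynamic limit first, and then let $(\theta,T)\to(\theta_0,0)$ in any manner. Then*

$$B\doteq n_+e^{-\Delta_+/T}+n_-e^{-\Delta_-/T},\qquad \chi\doteq n_++n_-,\qquad D_c\doteq\frac{B}{n_++n_-}. \tag{3}$$

*Moreover,*

$$|\Delta_+-\Delta_-|<\varepsilon_{pair}. \tag{4}$$

The law of mass action (2) is classical in kink statistics [4]. What is new is the proof that (3) holds for the actual dynamics, together with the inequality (4), which makes the mobility minimum unavoidable.

Section II defines the model, and Sec. III establishes the properties of kinks. The mobility is computed in Sec. IV and the diffusivity in Sec. V. Section VI compares the result with Ref. [3], and Sec. VII concludes.

## II. THE MODEL

We place $N$ atoms of unit mass on a ring of $M=\lfloor N/\theta\rfloor$ wells of unit spacing, with energy

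$$H=\sum_{n=1}^N\,[U(x_n)+W(x_{n+1}-x_n)],\qquad x_{n+N}=x_n+M. \tag{5}$$

The potential $U$ is smooth and has period 1. The interaction $W$ is smooth, with $W''>0$ and $|W'|\le C(1+|W|)$. This includes harmonic springs and the repulsion $V_0e^{-\beta_0r}$ of Ref. [3], restricted to consecutive atoms. Ring configurations that differ by a multiple of $\mathbf 1=(1,\dots,1)$ are identified.

We assume that **the periodic ground state at $\theta_0$ is unique up to relabeling and integer shifts**. For $\theta_0=1/q$ this holds, by convexity of $W$, whenever $U$ has one absolute minimum per period. In general it can be enforced by an arbitrarily small change of $U$: add a nonnegative periodic function that vanishes only at the positions of one ground state.

The atoms obey Langevin equations with a fixed friction $\eta>0$. Their generator is

$$\mathcal L=p\cdot\nabla_x-\nabla H\cdot\nabla_p+\eta\,(T\nabla_p^2-p\cdot\nabla_p).$$

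With $J=\sum_np_n$, the mobility is given by the Green-Kubo expression

$$B_N(\zeta)=\frac1{NT}\langle J\,(\zeta-\mathcal L)^{-1}J\rangle, \tag{6}$$

where the brackets denote the Gibbs average. We let $\zeta\downarrow0$ and then $N\to\infty$. Our bounds hold for every limit point $B$.

The equilibrium state is described by the transfer integral. Put $\beta=1/T$ and $a=1/\theta$. For a pressure $P$ such that $W(r)+Pr\to\infty$ as $|r|\to\infty$, let

$$h(x,y)=U(x)+W(y-x)+P(y-x).$$

The positive kernel $\sum_me^{-\beta h(x,y+m)}$ on the circle has a leading eigenvalue $e^{-\beta c_T}$ and left and right eigenfunctions $e^{-\beta u_T^-}$ and $e^{-\beta u_T^+}$. We normalize their product to have integral 1, with $u_T^+(0)=0$. The infinite chain is a Markov chain in $n$. A segment $(x_0,\dots,x_L)$, $0\le x_0<1$, has density $e^{-\beta I_T}$, where

$$I_T(x)=u_T^-(x_0)+\sum_{n=0}^{L-1}[h(x_n,x_{n+1})-c_T]+u_T^+(x_L). \tag{7}$$

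The function $c_T(P)$ is concave, and $P$ is fixed by $c_T'(P)=a$. The susceptibility is $\chi=T\,\partial\theta/\partial P=\theta^2v$, with $v=\lim n^{-1}\mathrm{Var}(x_n-x_0)$.

Let $Z_n(x,y)$ be the integral of $\exp[-\beta\sum(h-c_T)]$ over segments of $n$ bonds from $x$ to $y$. At fixed $T$, the local limit theorem for Markov chains [8] gives, uniformly in $x$ and $y$,

$$Z_n(x,y)=\frac{e^{-\beta[u_T^+(x)+u_T^-(y)]}}{\sqrt{2\pi nv}}\left[e^{-(y-x-na)^2/2nv}+o(1)\right].$$

Hence, for large $N$, a segment of the ring has density

$$e^{-\beta I_T(x)}\rho_N(x_0,x_L),\qquad 0<\rho_N\le2. \tag{8}$$

Also, with these weights, the partition functions of the rings $(N,M)$ and $(N-r,M-m)$ have a ratio tending to 1 for fixed $r$ and $m$.

## III. KINKS

A configuration is *minimal* if no displacement of finitely many atoms lowers its energy. We use the following results of Aubry-Mather theory [9,10].

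- A minimal configuration has a mean spacing $a$, with $|x_n-x_k-(n-k)a|<1$. Its energy per atom $e(a)$ is strictly convex in $a$. (Only bounded bonds occur, so the growth of $W$ at infinity is immaterial here.)
- At $a_0=q/s$ the periodic minimal configurations satisfy $g_{n+s}=g_n+q$ and are strictly ordered.
- Every other minimal configuration of spacing $a_0$ lies strictly between two neighboring periodic ones. It tends to one of them on the left and to the other on the right. Both orientations exist, and those of a given orientation are strictly ordered.

By our assumption the ground states form one family $\dots<g^0<g^1<\dots$, with $g^{j+s}=g^j+1$. We call $j$ the *level* and put $z=g^0_0$. The ground state with $x_k=z+m$ has level $sm-qk$.

The *charge* of a configuration asymptotic to ground states is its left level minus its right level. A kink has charge $\sigma=+1$ and an antikink has $\sigma=-1$.

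Let $K$ be a minimal configuration of charge $\sigma$, and let $K'>K$ be its translate by one period, so that $\sum_n(K'_n-K_n)=1$. The barrier $\Delta_\sigma$ is the infimum, over continuous paths from $K$ to $K'$ within $K\le x\le K'$, of the largest value of $H(x)-H(K)$. The pair energy $\varepsilon_{pair}$ is the infimum of $H(x)-H(g^0)$ over configurations that differ from $g^0$ at finitely many sites and touch $g^1$.

**The zero-temperature cost.** It suffices to prove (3) along a subsequence of any given sequence $(\theta,T)\to(\theta_0,0)$. We use the known zero-temperature limit of the transfer integral [11].

The logarithm of the kernel, multiplied by $-T$, converges uniformly to $\min_mh(x,y+m)$. The functions $u_T^\pm$ are therefore equicontinuous, and every limit satisfies

$$u^+(x)+c=\min_y[h(x,y)+u^+(y)],\qquad u^-(y)+c=\min_x[u^-(x)+h(x,y)], \tag{9}$$

with $\min(u^-+u^+)=0$. Define the *cost* $I$ by (7), with $u^\pm$ and $c$ in place of $u^\pm_T$ and $c_T$. Then

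$$I(x_0,\dots,x_L)=I(x_0)+\sum_{n<L}\ell(x_n,x_{n+1}), \tag{10}$$

where $I(x_0)=u^-(x_0)+u^+(x_0)\ge0$ and $\ell(x,y)=h(x,y)-c+u^+(y)-u^+(x)\ge0$.

By (9), extending a segment never lowers its cost, and every segment can be extended in both directions without raising it. For an infinite configuration, $I$ denotes the supremum over segments. In particular, a configuration of zero cost exists.

Any configuration with $\ell\equiv0$ is minimal. Since $\ell\ge0$, it follows that $c(P)=\min_a[e(a)+Pa]$. Because $e$ is strictly convex and $e-W$ is bounded, $c$ is differentiable and $c'$ takes all real values. Concavity gives $c_T'\to c'$ locally uniformly.

The pressures of our sequence thus stay in a compact set. Along a subsequence $P$ and $u_T^\pm$ converge, with $c'(P)=a_0$ in the limit. Every configuration with $\ell\equiv0$ then has spacing $a_0$. On segments of fixed length,

$$|I_T-I|\le o(1)(1+I).$$

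The cost grows at least linearly with each bond. At bounded cost, displacing a given number of atoms by at most $\delta$ therefore changes $I$ by an amount that vanishes with $\delta$, uniformly in the length of the segment.

Let $\wedge$ and $\vee$ denote the sitewise minimum and maximum. Convexity of $W$ gives Aubry's inequality

$$I(x\wedge y)+I(x\vee y)\le I(x)+I(y). \tag{11}$$

A configuration of zero cost is asymptotic to a ground state, so $I(g^j)=0$ for all $j$. Consequently, truncating a configuration by a ground state does not raise its cost. Costs are also additive when a configuration is cut at an atom that occupies a ground-state position.

Let $E_\sigma=I(K)$. Since $K$ is minimal, $E_\sigma$ is the least cost with the same asymptotes. Truncation between two neighboring ground states gives

$$I(x)\ge E_+\ \text{ for charge}\ge1,\qquad I(x)\ge E_-\ \text{ for charge}\le-1. \tag{12}$$

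We have $E_++E_-=\varepsilon_{pair}$. One inequality follows by cutting at the atom that touches $g^1$, and the other by joining a distant kink and antikink.

Furthermore $\varepsilon_{pair}>0$. Otherwise, by (11), the sitewise minimum of a minimal kink and a minimal antikink would have zero cost. It would then be a minimal configuration, different from $g^0$, that tends to $g^0$ on both sides, and this is excluded above.

Below, $\alpha>0$ is a small energy. Cutting off the tails of $K$ gives a *$\sigma$-loop*, that is, numbers $w_0=0,w_1,\dots,w_r=m$ with $r\ge1$, $m$ an integer, and

$$qr-sm=\sigma,\qquad I(z+w_0,\dots,z+w_r)\le E_\sigma+\alpha.$$

To *insert* the loop at site $k$ of $y$ is to place new atoms $y_k+w_1,\dots,y_k+w_r$ after $y_k$ and to shift all later atoms by $m$.

**Lemma 1.** *Given $C$ and $\delta>0$, every sufficiently long segment of cost at most $C$ has an atom within $\delta$ of $z$ modulo 1.*

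*Proof.* Otherwise (10) provides arbitrarily long pieces that avoid this neighborhood and have $\sum\ell\to0$. A limit of their translates has $\ell\equiv0$, so it is asymptotic to a ground state. But a ground state visits $z$ modulo 1 in every period. ∎

For a given $L\ge s$, let $k(n)$ be the leftmost site of $[n,n+L]$ whose atom is closest to $z$ modulo 1. If $z+m$ is the nearest such point, put $Q_n=sm-qk(n)$. The local charge $f_n=Q_n-Q_{n+1}$ is a stationary sequence, bounded by $C(1+I)$ on $[n,n+L+1]$. The sequence $Q_n-s(x_n-na_0)$ is also stationary and has finite variance. Hence

$$\theta\langle f_0\rangle=q(\theta-\theta_0),\qquad \lim_{n\to\infty}n^{-1}\mathrm{Var}\sum_{i<n}f_i=s^2v. \tag{13}$$

**Lemma 2.** *$n_\pm\doteq e^{-\beta E_\pm}$.*

*Proof.* Choose $\delta$ small, and take $L$ from Lemma 1 with $C=\varepsilon_{pair}+1$. Let $f^\sigma=\max(\sigma f_0,0)$.

If $f^\sigma>0$, either the cost on $[0,L+1]$ exceeds $C$, or the atoms $k(0)$ and $k(1)$ are within $\delta$ of ground states whose levels differ by $f_0$. In both cases (12) gives $I\ge E_\sigma-\alpha$.

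Conversely, consider a $\sigma$-loop with $L$ ground-state bonds on each side. In a fixed small neighborhood of this segment, $I\le E_\sigma+2\alpha$ and $Q_0-Q_{L+r}=\sigma$. By stationarity, for small $T$,

$$e^{-\beta(E_\sigma+3\alpha)}\le\langle f^\sigma\rangle\le\langle(f^\sigma)^2\rangle\le e^{-\beta(E_\sigma-2\alpha)}. \tag{14}$$

Now use (13) and let $\alpha\to0$. If $E_\sigma<E_{-\sigma}$, then $n_\sigma-n_{-\sigma}\doteq e^{-\beta E_\sigma}$. If $E_+=E_-$, then $|n_+-n_-|\le e^{-\beta(E_+-o(1))}$. In either case $n_+n_-=e^{-\beta(E_++E_-)}$ gives the claim. ∎

In particular, the sequence $\theta\equiv\theta_0$ yields a cost $\bar I$ for which both kink costs equal $\varepsilon_{pair}/2>0$. Its only configurations of zero cost are the ground states.

**Moving kinks.** Put $S_\sigma=E_\sigma+\Delta_\sigma$ and $S=\min(S_+,S_-)$. A *sweep* is a continuous path $\gamma(t)$ along which every atom goes from $-\infty$ to $+\infty$.

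Concatenating the translates of a nearly optimal path from $K$ to $K'$ gives a *$\sigma$-sweep*. It has $\gamma(j)=g^j$ and cost at most $S_\sigma+\alpha$. For $j<t<j+1$ it lies between $g^j$ and $g^{j+1}$ and has charge $\sigma$.

For any $X$ and $Y$, the path $X\vee(Y\wedge\gamma)$ leads from $X$ to $X\vee Y$. It does not move atoms at which $X$ and $Y$ agree. Two applications of (11) give

$$I\big(X\vee(Y\wedge\gamma)\big)\le I(X)+I(Y)+I(\gamma)-I(Y\vee\gamma)-I(X\wedge Y\wedge\gamma). \tag{15}$$

*Proof of (4).* Apply (15) to $\bar I$, with $X=K$ and $Y=K'$ of charge $\sigma$ and with a $(-\sigma)$-sweep. At each time, either $(K'\vee\gamma)_0=K'_0$ or $(K\wedge\gamma)_0=K_0$. The two subtracted terms therefore total at least $\min[\bar I(K_0),\bar I(K'_0)]$. This number is positive, since an atom of zero cost extends to a configuration of zero cost. Letting $\alpha\to0$ gives $\Delta_\sigma<\Delta_{-\sigma}+\varepsilon_{pair}$. ∎

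The next lemma carries a kink through an arbitrary cluster of defects. The coefficient 2 in it is exactly what Sec. IV can tolerate.

**Lemma 3.** *Let both end atoms of a segment $y$ equal $z$ modulo 1. Let $X$ and $Y$ be obtained by inserting a $\sigma$-loop at its first and last site. Then $X$ and $Y$ are joined by a path with fixed ends on which*

$$I\le2I(y)+S_\sigma+3\alpha.$$

*Proof.* Take $\sigma=-1$; the other case follows by exchanging left and right. Extend all segments by ground states, and let $y$ run from level $0$ to level $\nu$. Then $X$ passes through the levels $0,1,\nu+1$, and $Y$ through $0,\nu,\nu+1$. Each costs at most $I(y)+E_-+\alpha$.

Let $\gamma$ be an antikink sweep. By continuity we need only consider noninteger times, when $\gamma$ runs from some level $j$ to $j+1$.

*Case $\nu\ge0$.* Both $Y\vee\gamma$ and $X\wedge Y\wedge\gamma$ rise by at least one level, so each costs at least $E_-$. Thus (15) joins $X$ to $X\vee Y$ within the stated bound. The same argument joins $Y$ to $X\vee Y$.

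*Case $\nu<0$.* We first annihilate the inserted antikink. Follow $X\wedge\gamma(t)$ from $t=+\infty$ down to $t=0$. The ends stay fixed, and $X\vee\gamma$ rises by one level. By (11), the cost is at most $I(y)+S_-+2\alpha$. The path ends at $X'=X\wedge g^0$. Since $X\vee g^0$ leaves $g^0$, touches $g^1$ and returns,

$$I(X')\le I(X)-\varepsilon_{pair}\le I(y)+\alpha.$$

Likewise, follow $Y\vee\gamma(t)$ from $t=-\infty$ up to $t=\nu+1$. Here $Y\wedge\gamma$ rises by one level, and $Y\wedge g^{\nu+1}$ touches $g^\nu$. We reach $Y'=Y\vee g^{\nu+1}$ with the same two bounds.

Finally, (15) without its negative terms joins both $X'$ and $Y'$ to $X'\vee Y'$ at cost at most $2I(y)+S_-+3\alpha$. ∎

We must also exclude collective mechanisms that are cheaper than the motion of a single kink.

**Lemma 4.** *If $S'<S$, some finite window admits no sweep of cost at most $S'$.*

*Proof.* Suppose that every window admits one. Truncation gives a path from $g^0$ to $g^1$, lying between them, with $I\le S'$.

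*Step 1: the path can be made monotone.* We adapt an uncrossing argument of Bienstock and Seymour [12]. Sample the path to obtain $x^0=g^0,\dots,x^k=g^1$, between $g^0$ and $g^1$, with $I(x^i)\le S'$ and $x^i\le x^{i-1}+\delta'\mathbf 1$. Among all such sequences with this $k$, minimize first $\sum_iI(x^i)$ and then the sum of all coordinates.

For $1<i<k$, replacing $x^i$ by $x^{i-1}\vee x^i$ preserves the step constraints. Hence $I(x^{i-1}\vee x^i)\ge I(x^i)$, and (11) gives $I(x^{i-1}\wedge x^i)\le I(x^{i-1})$. Replacing $x^{i-1}$ by $x^{i-1}\wedge x^i$ is then admissible, so minimality forces $x^{i-1}\le x^i$.

For small $\delta'$, linear interpolation yields a nondecreasing path with $I\le S'+\alpha$.

*Step 2: few places move at once.* Divide the window into blocks of $R$ sites, with $R$ a multiple of $s$. Call a block *low* or *high* if it is within $\delta$ of $g^0$ or $g^1$, respectively, and *active* otherwise. We claim that at most $n_0$ blocks are active at any time, with $n_0$ independent of the window.

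Between $g^0$ and $g^1$, the difference $I-\bar I$ depends only on the two end atoms and vanishes on $g^0$, so it is uniformly bounded. Thus $\sum\bar\ell$ is bounded.

Each active block contributes at least a fixed positive amount to $\sum\bar\ell$ within a fixed distance. If not, compactness would give a configuration between $g^0$ and $g^1$, equal to neither, with $\bar\ell\equiv0$. It would be a minimal kink or antikink, and (10), started far to the left, would give $\bar I=0$. This is impossible, which proves the claim.

*Step 3: extraction of a moving kink.* Each block is active during an open time interval, and at most $n_0$ intervals share a point. The intervals can therefore be split into $n_0$ families of disjoint ones. With more than $4n_0$ blocks, five intervals are disjoint. By the Erdős-Szekeres theorem, three of these occur in the spatial order of their blocks or in the reverse order.

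So, while the middle one of the three blocks passes from low to high, one outer block stays low and the other stays high. Cut the configuration in the outer blocks and continue it by the corresponding ground states. For small $\delta$, this gives a path of fixed charge $\sigma=\pm1$ and cost at most $S'+2\alpha$.

Truncate this path between $K$ and $K'$, centered in the middle block. The cost does not rise, by (11) and (12). The new path starts within $\ell^1$ distance $R\delta+o_R(1)$ of $K$ and ends equally close to $K'$, where $o_R(1)$ is the sum of $K'_n-K_n$ outside the block.

Between $K$ and $K'$ we have $I=E_\sigma+H-H(K)$, which is Lipschitz in $\ell^1$. Taking $R$ large and then $\delta$ small gives $S_\sigma\le S'+3\alpha$. This is a contradiction for small $\alpha$. ∎

## IV. MOBILITY

We now prove that

$$B\doteq e^{-\beta S}. \tag{16}$$

By Lemma 2 this is the first relation in (3).

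**Removal of inertia.** The dimensionless mobility of the overdamped ring has the standard variational form [5,13]

$$b_N=\frac1N\inf_\psi\langle|\nabla\Phi|^2\rangle,\qquad \Phi=\sum_{n=1}^Nx_n+\psi, \tag{17}$$

where $\psi$ is smooth, invariant under $x\to x+\mathbf 1$, and compactly supported modulo this shift. With $\kappa=\max(-U'')$, all limit points of (6) as $\zeta\downarrow0$ obey

$$\frac{\eta\,b_N}{\eta^2+\kappa}\le B_N\le\frac{b_N}{\eta}. \tag{18}$$

For one particle the upper bound is in Ref. [6]. The lower bound uses Bochner's identity, as is done for relaxation rates in Ref. [14].

Let $G=(\zeta-\mathcal L)^{-1}J$, and let $\|\cdot\|$ be the Gibbs $L^2$ norm. Smooth compactly supported functions form a core for $\mathcal L$ [15], which justifies

$$\langle JG\rangle=\zeta\|G\|^2+\eta T\|\nabla_pG\|^2 .$$

Since $\langle JG\rangle=T\langle\mathbf 1\cdot\nabla_pG\rangle$, this quantity is at most $NT/\eta$. Hence $\zeta\|G\|\to0$.

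We have $J=p\cdot\nabla\Phi+\mathcal L^*\psi$, so $\langle JG\rangle=T\langle\nabla\Phi\cdot\nabla_pG\rangle+\zeta\langle\psi G\rangle$. The Schwarz inequality gives the upper bound in (18).

For the lower bound, let $j$ be the $L^2$ limit of $\nabla\Phi$ along a minimizing sequence of (17). It is curl-free and satisfies

$$T\,\mathrm{div}\,j=\nabla H\cdot j,\qquad\langle\mathbf 1\cdot j\rangle=\|j\|^2=Nb_N .$$

It is smooth by elliptic regularity, and differentiation gives $(T\nabla^2-\nabla H\cdot\nabla)j=(\mathrm{Hess}\,H)j$. Convexity of $W$ implies $\mathrm{Hess}\,H\ge-\kappa$. Multiply by $j$ and a squared cutoff, integrate, and remove the cutoff. The result is $T\|\nabla j\|^2\le\kappa Nb_N$.

Furthermore,

$$-\mathcal L^*(p\cdot j)=\eta\,p\cdot j+\sum_{i,k}(p_ip_k-T\delta_{ik})\,\partial_ij_k .$$

Gaussian integration by parts now gives

$$TNb_N=\langle(p\cdot j)J\rangle=T\big\langle[(\eta+\zeta)j+(\nabla j)p]\cdot\nabla_pG\big\rangle\le T\sqrt{[(\eta+\zeta)^2+\kappa]Nb_N}\;\|\nabla_pG\|.$$

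This proves (18). It remains to estimate $b_N$ uniformly for large $N$. In what follows, constants $C$ are independent of $N$ and $T$.

**Upper bound.** Take the window of Lemma 4 for $S'=S-\alpha$, with $L$ bonds. No component of the open set $\{I<S'\}$ contains both $x$ and $x+k\mathbf 1$ with $k$ a nonzero integer, since repeating the connecting path would give a sweep. We can therefore label the components by an integer $\varphi_0$ with $\varphi_0(x+\mathbf 1)=\varphi_0(x)+1$.

Let $\omega$ be a smooth shift-invariant cutoff, supported in this set and equal to 1 on $\{I\le S-2\alpha\}$. The function $\varphi=x_0+\omega(\varphi_0-x_0)$ has a bounded gradient, which vanishes where $I<S-2\alpha$.

Use $\Phi=\sum_n\varphi(x_n,\dots,x_{n+L})$ in (17), which is allowed by approximation. Equation (8) gives

$$b_N\le(L+1)\langle|\nabla\varphi|^2\rangle\le C\int_{I\ge S-2\alpha}e^{-\beta I_T}dx\le e^{-\beta(S-3\alpha)}$$

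for small $T$.

**Lower bound.** We carry one marked kink through a chain that is otherwise in equilibrium. Fix $\sigma$ and a $\sigma$-loop. By convexity of (17), we may assume that $\psi$ is invariant under cyclic relabeling.

Draw $y$ from the Gibbs measure of an auxiliary ring with $N-r$ atoms and $M-m$ wells. Insert the loop at $k(n)$, which gives a configuration of the original ring. Put $d=L+r$, and add independent displacements, uniform in $[-\delta,\delta]$, to the atoms $n+1,\dots,n+d-1$. Call the result $x^{(n)}$. The parameters $L$ and $\delta$ are chosen below.

The configurations $x^{(0)}$ and $x^{(1)}$ differ only at the sites $1,\dots,d$. They have the same law up to relabeling, so $\psi$ has the same mean on both. Moving the insertion from $k$ to $k+1$ changes $\sum x_n$ by $r(y_{k+1}-y_k)-m$. By stationarity,

$$\big\langle\Phi(x^{(1)})-\Phi(x^{(0)})\big\rangle=r\,\frac{M-m}{N-r}-m\ \longrightarrow\ ra_0-m=\frac\sigma s, \tag{19}$$

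whatever the choice of $\psi$.

Let $y$ now denote the segment $(y_0,\dots,y_{L+1})$. We claim that the insertions at $k(0)$ and $k(1)$ are joined by a path with fixed ends and length at most $C(1+I(y))$, such that, for small $T$,

$$I_T\le\Gamma(y):=\begin{cases}2I_T(y)+S_\sigma+O(\alpha),&I(y)\le C_0,\\ \tfrac74I_T(y),&I(y)>C_0,\end{cases} \tag{20}$$

holds on the path and after displacing its interior atoms by at most $\delta$.

For any $y$ we can move the loop one site at a time by linear interpolation. Before and after each step the bonds are the same up to their order. Convexity of $W$ thus gives $I\le I(y)+C_1$, where $C_1>0$ depends on the loop but not on $L$. Put $C_0=2C_1+1$. For $I(y)>C_0$ this path has $I\le\frac32I(y)$. The growth condition on $W$ shows that the displacements multiply $1+I$ by at most $e^{C\delta}$, which gives the second line of (20).

Next choose $L$ by Lemma 1. When $I(y)\le C_0$, the atoms $k(0)$ and $k(1)$ are then so close to $z$ modulo 1 that moving them there, together with the loop, changes costs by at most $\alpha$. Apply Lemma 3 to the piece between them. The costs of the outer pieces simply add. If one of the two atoms is an end of the window, keep that end at its true position, at a further cost $\alpha$.

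These paths lie in a fixed compact set, so at a cost $\alpha$ we may replace them by self-avoiding paths on a fine grid, which have bounded length. Choosing $\delta$ last proves (20).

Fix the atoms outside $1,\dots,d$, and let $\nabla'$ be the gradient in these $d$ variables. Let $\Omega$ be the union of the cubes of side $2\delta$ centered on the path. The mean of $\Phi$ over such a cube changes by at most $(2\delta)^{-d/2}(\int_\Omega|\nabla'\Phi|^2)^{1/2}$ per unit length of path. At each end of the path one coordinate carries no random displacement. Averaging over it changes the mean by at most $2\delta$ times the same quantity.

Given the two ends of the window, the atoms outside it have the same conditional law in both rings. Define

$$\mathcal G(\text{ends})=\int e^{-\beta I_T(x)}\big\langle|\nabla'\Phi|^2\,\big|\,x_0,\dots,x_{d+1}\big\rangle\,dx_1\cdots dx_d ,$$

so that $\int\rho_N\mathcal G\,d(\text{ends})=\langle|\nabla'\Phi|^2\rangle$. By Sec. II, the density of $y$ is at most $2\rho_Ne^{-\beta I_T(y)}$, with the same factor $\rho_N$. The modulus of the left side of (19) is therefore at most

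$$C\int d(\text{ends})\,\rho_N\,\mathcal G^{1/2}\int dy_1\cdots dy_L\,(1+I(y))\,e^{-\beta I_T(y)+\beta\Gamma(y)/2}.$$

On the compact set $I(y)\le C_0$, the cost of the defects cancels in the exponent, leaving $e^{\beta[S_\sigma+O(\alpha)]/2}$. Elsewhere the exponential equals $e^{-\beta I_T(y)/8}$, which decays exponentially in every bond. The Schwarz inequality and $\rho_N\le2$ give

$$\frac1{2s}\le Ce^{\beta[S_\sigma+O(\alpha)]/2}\,\langle|\nabla'\Phi|^2\rangle^{1/2}.$$

By symmetry $\langle|\nabla'\Phi|^2\rangle=(d/N)\langle|\nabla\Phi|^2\rangle$. Hence $b_N\ge e^{-\beta[S_\sigma+O(\alpha)]}$ for both signs $\sigma$. Letting $\alpha\to0$ completes the proof of (16).

## V. DIFFUSION

By (1) and Lemma 2, it remains to show that

$$v\doteq e^{-\beta\min(E_+,E_-)}. \tag{21}$$

Let $\Pi$ be the transition kernel of $x_n$ modulo 1, and let $\pi$ be its invariant density.

**Lower bound.** Since $\Pi$ is continuous and positive, the Poisson equation has a periodic solution $\xi$ for which $x_n-na+\xi(x_n)$ is a martingale. Thus

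$$rv=\big\langle[x_r-x_0-ra+\xi(x_r)-\xi(x_0)]^2\big\rangle .$$

Take a $\sigma$-loop. On a fixed small square centered at $(z,z+m)$, the density of $(x_0,x_r)$ is at least $e^{-\beta(E_\sigma+3\alpha)}$. In the unweighted average of the square bracket over this square, the terms in $\xi$ cancel, leaving $m-ra\to-\sigma/s$. The Schwarz inequality gives $v\ge e^{-\beta(E_\sigma+4\alpha)}$ for both signs.

**Upper bound.** Take two points $x$ and $y$ of the circle. Continue $x$ to the right and $y$ to the left without raising their costs. By Lemma 1, both continuations pass close to $z$ modulo 1 within a bounded number of steps. Joining them there gives a segment from $x$ to $y$ modulo 1 of cost at most $I(x)+I(y)+\alpha$. It has between 1 and $L'$ bonds, with $L'$ independent of $x$ and $y$.

Integrating over a neighborhood of this segment gives, for small $T$,

$$\bar\Pi(x,y):=\frac1{L'}\sum_{n=1}^{L'}\Pi^n(x,y)\ge e^{-2\beta\alpha}\pi(y).$$

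On functions of zero mean in $L^2(\pi)$ we therefore have $\|\bar\Pi\|\le1-e^{-2\beta\alpha}$. The operator $1-\bar\Pi$ equals $1-\Pi$ times a polynomial in $\Pi$ of norm at most $L'$. Hence $\|(1-\Pi)^{-1}\|\le L'e^{2\beta\alpha}$.

The local charge $f_0$ involves only $L+1$ bonds. Summing its covariances with the Markov property, and using (13) and (14), we obtain

$$s^2v\le Ce^{2\beta\alpha}\langle f_0^2\rangle\le Ce^{-\beta[\min(E_+,E_-)-4\alpha]}.$$

This proves (21) and completes the proof of the theorem. ∎

## VI. DISCUSSION IN RELATION WITH SIMULATIONS

Let $E_a$ and $E_{ac}$ be the limits of $-T\ln B$ and $-T\ln D_c$. Suppose that $\theta-\theta_0$ has sign $\sigma$ and that $-T\ln|\theta-\theta_0|\to\lambda$. For $0\le\lambda\le\varepsilon_{pair}/2$, Eq. (3) reads

$$E_a=\min(\lambda+\Delta_\sigma,\ \varepsilon_{pair}-\lambda+\Delta_{-\sigma}),\qquad E_{ac}=E_a-\lambda. \tag{22}$$

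For larger $\lambda$, and at $\theta_0$ itself,

$$E_a=\tfrac12\varepsilon_{pair}+\min(\Delta_+,\Delta_-),\qquad E_{ac}=\min(\Delta_+,\Delta_-). \tag{23}$$

The values (23) are those of the kink-gas formulas of Ref. [3], which are thus exact in the exponent at the commensurate point.

On the two flanks, where $\lambda=0$, the inequality (4) gives $E_a=E_{ac}=\Delta_\sigma$. Between them $E_a$ reaches its maximum

$$E^*=\tfrac12(\varepsilon_{pair}+\Delta_++\Delta_-)\quad\text{at}\quad\lambda^*=\tfrac12\big(\varepsilon_{pair}-|\Delta_+-\Delta_-|\big),$$

on the side where the species with the higher barrier is in excess. By (4), $E^*>\max(\Delta_+,\Delta_-)$ and $\lambda^*>0$.

Because (3) is a joint limit, it also applies, with an arbitrarily small error in the exponent, to a small fixed interval around $\theta_0$. At low $T$ the mobility somewhere inside this interval is exponentially smaller than at both ends. **A mobility minimum therefore occurs near every rational coverage with a unique ground state**, however large its denominator.

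Reference [3] keeps the minority concentration at its value for $\theta=\theta_0$. This places the minimum at $\theta_0$, with the depth (23). In fact an excess of slow carriers suppresses the fast ones, as in a semiconductor with unequal electron and hole mobilities. The minimum moves to $|\theta-\theta_0|\doteq e^{-\lambda^*/T}$, and its activation energy is larger by $|\Delta_+-\Delta_-|/2$. The step of $E_{ac}$ from $\Delta_-$ to $\Delta_+$ takes place entirely on the same side of $\theta_0$.

Table I evaluates these formulas with the kink parameters published in Ref. [3]. Those parameters refer to a richer model, so the table is only an illustration. All five structures satisfy (4), and in each the minimum lies below $\theta_0$.

**TABLE I.** Energies in eV. The first three energy columns are from Ref. [3].

| $\theta_0$ | $\varepsilon_{pair}$ | $\Delta_-$ | $\Delta_+$ | $E_a(\theta_0)$ | $E^*$ | $\lambda^*$ |
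|---|---|---|---|---|---|---|
| 1/2 | 0.759 | 0.378 | 0.0849 | 0.464 | 0.611 | 0.233 |
| 3/5 | 0.007 | 0.0848 | 0.0813 | 0.085 | 0.087 | 0.002 |
| 2/3 | 0.170 | 0.0812 | 0.0192 | 0.104 | 0.135 | 0.054 |
| 3/4 | 0.055 | 0.0184 | 0.0087 | 0.036 | 0.041 | 0.023 |
| 4/5 | 0.018 | 0.0086 | 0.0071 | 0.016 | 0.017 | 0.008 |

## VII. CONCLUSION

Near a commensurate coverage, three static energies, $\varepsilon_{pair}$, $\Delta_+$ and $\Delta_-$, determine the activation energies of both transport coefficients of the infinite FK chain. No collective mechanism is cheaper than the motion of one kink, and no cluster of thermal defects is both frequent enough and resistive enough to change the exponent. This proves the mobility minima predicted by the kink-gas theory, corrects their position and depth, and fixes the height and location of the diffusivity steps.

The result concerns exponents and does not determine prefactors. It is limited to one-dimensional chains with a convex nearest-neighbor interaction and a unique ground state. The transverse motions simulated in Ref. [3] destroy the ordering behind (11) and would require a different argument.
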